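\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\VectK}{\mathrm{Vect}_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intM}{\operatorname{int}\mathbb{M}}

\begin{document}

\title{Structure and Isometry Theorems for\\ Persistent Cohomology without Tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
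\maketitle

\begin{abstract}
The \emph{relative interlevel set cohomology (RISC)} of a real-valued function combines its sublevel set, extended, and level set persistence in one functor. We prove a structure theorem and an isometry theorem for the RISC of every continuous function on every topological space, with no finiteness assumption. The structure theorem classifies RISC up to isomorphism by spectral multiplicities. These have a discrete part, which is a barcode, and a \emph{continuous} part, which is carried by perfect sets of bars and already appears for a linear function on an open subset of the plane. For all continuous functions on compact polyhedra the continuous part vanishes and RISC is a product of indecomposables. We then extend the persistence diagram to all continuous functions and show that its bottleneck distance equals the interleaving distance. Both theorems carry over to ordinary one-parameter persistent cohomology.
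\end{abstract}

\section{Introduction}

This paper is about the \emph{relative interlevel set cohomology (RISC)} of Bauer, Botnan, and Fluhr \cite{BBF}. For a continuous function $f\colon X\to\R$ and a field $K$, it joins the Mayer--Vietoris pyramids \cite{CdSM,BEMP} of all degrees into one contravariant functor $h(f)$ on a strip $\M$. This functor is defined and stable for every $f$. Its structure is determined in \cite[Theorem 3.5]{BBF} when $f$ is \emph{$K$-tame}, meaning that the singular cohomology of each open interlevel set is degreewise finite-dimensional. In that case $h(f)$ is a direct sum of \emph{blocks}, one for each point of the extended persistence diagram. Tameness fails even for $x\sin(1/x)$ on $[0,1]$, and we ask what remains of the theory when it is dropped altogether.

The same question arises throughout one-parameter persistence. Crawley-Boevey \cite{CB} decomposes persistence modules that satisfy descending chain conditions. For $q$-tame modules there is a decomposition up to ephemeral modules \cite{CCdS}, which Schmahl \cite{Schmahl} turns into a sum or product decomposition in the semicontinuous case. The decomposition theorems for level set persistence in \cite{BEMP,CO,BCB,BLO,BGO} also assume finiteness. Likewise, the isometry theorem is known for $q$-tame modules \cite{Lesnick,CdSGO}, for pointwise finite-dimensional block decomposable modules \cite{BL,Bjerkevik}, and for constructible sheaves on $\R$ \cite{BG}. The rectangle measures of \cite{CdSGO,CdSKM} exist more generally, but they yield a diagram only where they are locally finite. Beyond these settings interval decompositions need not exist \cite{Webb}. To our knowledge, no complete invariant has been available there, either for isomorphism or for the interleaving distance. We provide both.

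In Section \ref{sec:risc} we show that $h(f)$ is always an injective object in the category of functors on $\M$ that vanish on the boundary. This property takes the place of tameness. It is a reason to prefer cohomology to homology, as its proof uses that cohomology is a dual space. For tame $f$, injectivity within a category of pointwise finite-dimensional functors is due to Bauer and Fluhr \cite{BF}.

In Section \ref{sec:decomp} we prove the structure theorem, Theorem \ref{thm:decomp}. Besides the blocks $B_v$ attached to points $v$ of the strip, we introduce blocks $B_C$ attached to certain perfect subsets $C$. They are direct integrals of the $B_v$ over $v\in C$, with nowhere dense sets in the role of null sets. Every $h(f)$ is the injective hull of a direct sum of blocks, and the multiplicities of these blocks form a complete isomorphism invariant. If $X$ is a compact polyhedron, only points occur and the hull is a product (Corollary \ref{cor:polyhedra}). In general the perfect sets cannot be avoided (Example \ref{exm:cantor}).

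The statement is modelled on the multiplicity theory of self-adjoint operators \cite{Halmos}. Abstract decompositions of injective objects into discrete and continuous parts go back to Gabriel and Oberst \cite{GO} and to Goodearl and Boyle \cite{GB}, and Lemma \ref{lem:frames} is a version of the type I argument of that theory. Continuous parts also occur for pure-injective modules over valuation rings \cite{Puninski}, and the relevance of pure-injectivity to persistence was noted in \cite{CB}. Our proof is direct and does not rely on these results.

In Section \ref{sec:interleavings} we define a persistence diagram $\op{Dgm}(f)$, with cardinal numbers as values, for every continuous function. Theorem \ref{thm:isometry} then gives
\[
d_I\big(h(f),h(g)\big)=d_B\big(\op{Dgm}(f),\op{Dgm}(g)\big)
\]
for all $f$ and $g$, bounded or not. The diagram is an analogue of the crude multiplicity function that Azoff and Davis \cite{AD} use to measure distances between unitary orbits of operators. The proof uses the structure theorem to reduce to explicit models, to which we adapt the triangular matrix argument of Bjerkevik \cite{Bjerkevik}. Section \ref{sec:ordinary} transfers both theorems to ordinary persistent cohomology, for instance that of the Vietoris--Rips filtration of an arbitrary metric space. Two appendices contain the auxiliary results on injectivity and on matchings.

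\section{The Relative Interlevel Set Cohomology of an Arbitrary Function}
\label{sec:risc}

We replace the coordinates $(x,y)$ of \cite{BBF} by $(p,q)=(-x,y+\pi)$. The strip and its glide reflection become
\[
\M=\{(p,q)\in\R^2\mid p\le q\le p+2\pi\},\qquad T(p,q)=(q,p+2\pi),
\]
and the order $\preceq$ is the product order. We write $u\ll v$ if both coordinates of $u$ are strictly smaller than those of $v$, and $u+\eta:=u+(\eta,\eta)$ for $\eta\in\R$. For $u=(p,q)\in\M$ we set
\[
Q_u:=\{c\in\R^2\mid c\ll Tu\},\qquad
R_u:=\{c\in Q_u\mid u\preceq c\}=[p,q)\times[q,p+2\pi).
\]
The rectangle $R_u$ lies in $\intM$ and is empty for $u\in\partial\M$. We have $R_u\cap R_w\subseteq R_{u\wedge w}$, and
\begin{equation}\label{eq:rect}
R_u\cap R_w=Q_u\cap R_w\subseteq R_v\qquad\text{for }u\preceq v\preceq w .
\end{equation}

Let $\mathcal A$ be the Grothendieck category of functors $F\colon\M^\circ\to\VectK$ that vanish on $\partial\M$. Functors on $\M$ are understood to lie in $\mathcal A$, and injectivity refers to $\mathcal A$. For $x\in F(v)$ and $u\preceq v$ we call $x|_u:=F(u\preceq v)(x)$ a \emph{restriction} of $x$. It is zero unless $v\in R_u$, because otherwise a boundary point lies between $u$ and $v$. A subfunctor $G\subseteq F$ is essential iff every non-zero element of $F$ has a non-zero restriction in $G$. We write $E(F)$ for the injective hull of $F$.

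For $v\in\intM$, the block $B_v$ is the indicator functor of $\supp B_v=\{u\mid v\in R_u\}$. As $\op{Hom}(B_v,F)=F(v)$ \cite[Lemma 3.3]{BBF}, the blocks generate $\mathcal A$. The subfunctors of $B_v$ correspond to the downward closed subsets $U$ of $\supp B_v$. A morphism from such a subfunctor to $F$ is a \emph{compatible family}: elements $x_u\in F(u)$, $u\in U$, with $x_u|_w=x_w$ for $w\in U$ and $x_u|_w=0$ for $w\notin U$. By Baer's criterion, $F$ is injective iff every compatible family consists of the restrictions of some $x\in F(v)$.

\begin{dfn}
Let $F$ be a functor in $\mathcal A$.
\begin{enumerate}[(1)]
\item $F$ is \emph{cohomological} if $F(v_1\vee v_2)\to F(v_1)\oplus F(v_2)\to F(v_1\wedge v_2)$ is exact for all $v_1,v_2\in\M$, the second map being the difference of the restrictions.
\item $F$ is \emph{sequentially continuous} if $F(u)\to\varprojlim_k F(u_k)$ is bijective whenever $u_k$ increases to $u$.
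\item $F$ is \emph{complete} if, for each $v$, a family of cosets $x_i+\ker F(u_i\preceq v)$ in $F(v)$ has a common element whenever all of its finite subfamilies do.
\end{enumerate}
We call $F$ \emph{admissible} if it has all three properties.
\end{dfn}

The first two notions are those of \cite[Proposition C.2 and Definition 2.4]{BBF}. We prove the following in Appendix \ref{sec:injective}.

\begin{prp}\label{prp:injective}
A functor is injective iff it is cohomological and complete. An injective functor $F$ is sequentially continuous iff
\begin{equation}\label{eq:star}
\text{every non-zero $x\in F(v)$ has a non-zero restriction to some $u\ll v$.}
\end{equation}
\end{prp}

We recall what we need about $h(f)$ from \cite[Section 2]{BBF}, using singular cohomology with coefficients in $K$. For $t\in[-\infty,\infty]$ let $\blacktriangle t=(-\arctan t,\pi+\arctan t)$. The downset $\M_0\subset\M$ of these points is closed, and $D=\M_0\setminus T^{-1}\M_0$ is a fundamental domain for $T$. A point $u\in D$ determines the pair of open subsets of $\R$
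\begin{equation}\label{eq:rho}
\rho(u)=\big(\{t\mid \blacktriangle t\ll Tu\},\ \{t\mid u\npreceq\blacktriangle t\}\big),
\end{equation}
and $h(f)(T^{-n}u)=H^n(f^{-1}\rho(u))$. Each internal map of $h(f)$ is induced by an inclusion, is a Mayer--Vietoris differential, or is zero. The functor $h(f)$ is cohomological for every continuous $f$. Unlike \cite{BBF}, we call it the RISC of $f$ whether or not $f$ is tame.

\begin{prp}\label{prp:admissible}
For every continuous $f\colon X\to\R$, the functor $h(f)$ is admissible.
\end{prp}

\begin{proof}
Each $h(f)(v)$ is the dual of a relative homology group $M(v)$, and each internal map $h(f)(u\preceq v)$ is the transpose of a linear map $M(u)\to M(v)$. Hence a coset $x_i+\ker h(f)(u_i\preceq v)$ consists of the functionals on $M(v)$ that agree with $x_i$ on the image of $M(u_i)$. If any finitely many of these conditions are consistent, they define a functional on the sum of all the images, which extends to $M(v)$. So $h(f)$ is complete.

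Let $u_k$ increase to $u\in D$. As $\M_0$ is a closed downset, $u_k\in D$ for large $k$. By \eqref{eq:rho}, the pair $\rho(u)$ is the increasing union of the pairs $\rho(u_k)$. Singular homology takes increasing unions of open pairs to colimits, and dualizing turns these into limits. This applies in each degree, so $h(f)$ is sequentially continuous.
\end{proof}

\section{Decomposition}
\label{sec:decomp}

We begin with the pieces from which admissible functors are built.

\begin{dfn}[Spectral Set]
A \emph{spectral set} is a non-empty compact set $C\subset\intM$ which is a single point or perfect, and whose $\preceq$-minimal elements are dense in it. Two subsets of the plane \emph{overlap} if some non-empty set is relatively open in both.
\end{dfn}

Examples are points, and arcs or Cantor sets on the graph of a strictly decreasing continuous function. A one-point spectral set overlaps no other spectral set. An axis-parallel line contains at most one minimal element of $C$, so it meets a perfect spectral set in a nowhere dense subset.

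For a vector space $V$, let $\Gamma(C,V)$ be the space of functions $C\to V$ that are locally constant on a dense open set, modulo agreement on dense open sets. By the previous observation, the indicator function $1_u$ of $C\cap R_u$ belongs to $\Gamma(C,K)$.

\begin{dfn}[Block]
The \emph{block} of a spectral set $C$ with coefficients in $V$ is the functor
\[
B_C^V\colon\M^\circ\to\VectK,\quad u\mapsto 1_u\cdot\Gamma(C,V),
\]
where restriction to $u$ is multiplication by $1_u$.
\end{dfn}

This is a functor by \eqref{eq:rect}, and $B_{\{v\}}^V=B_v\otimes V$.

\begin{dfn}[Spectral Datum]
A \emph{spectral datum} is a family $(C_j,V_j)_j$ of pairwise non-overlapping spectral sets and non-zero vector spaces. Two data $(C_j,V_j)_j$ and $(C'_k,V'_k)_k$ are \emph{equivalent} if
\begin{enumerate}[(a)]
\item $\dim V_j=\dim V'_k$ whenever $C_j$ and $C'_k$ overlap, and
\item each non-empty open subset of a spectral set of either datum overlaps a spectral set of the other.
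\end{enumerate}
\end{dfn}

The one-point sets of a datum form its \emph{discrete part}. This is a multiset in $\intM$, and it is the same for equivalent data. The perfect sets form the \emph{continuous part}, where equivalence allows for subdivision.

\begin{thm}[Structure]\label{thm:decomp}
A functor $F$ is admissible iff there is a spectral datum $(C_j,V_j)_j$ with
\[
F\cong E\Big(\bigoplus_j B_{C_j}^{V_j}\Big).
\]
Two spectral data yield isomorphic functors iff they are equivalent.
\end{thm}

With Proposition \ref{prp:admissible} we obtain the following.

\begin{cor}
Every continuous function $f\colon X\to\R$ has a spectral datum, unique up to equivalence, and this is a complete isomorphism invariant of $h(f)$.
\end{cor}

The proof of the theorem needs three lemmas. We call $v\in\M$ a \emph{window} for a spectral set $C$ if $\emptyset\ne C\cap Q_v\subseteq R_v$. Then $C\cap R_v=C\cap Q_v$ is open in $C$.

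\begin{lem}\label{lem:windows}
Let $C$ be a spectral set.
\begin{enumerate}[(1)]
\item Every non-empty open subset $O$ of $C$ contains $C\cap R_v$ for some window $v$. If $O\subseteq R_w$, we can choose $v\preceq w$.
\item Every non-zero element of $B_C^V$ has a restriction $\xi 1_v$, where $v$ is a window and $0\ne\xi\in V$.
\item The block $B_C^V$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a minimal element $c$ of $C$ in $O$ and let $v=T^{-1}c+\eta$. By compactness and minimality, the sets $C\cap Q_v=\{c'\in C\mid c'\ll c+\eta\}$ form a neighbourhood basis of $c$ in $C$ as $\eta\downarrow0$. Since $T^{-1}c\ll c$, they lie in $O\cap R_v$ for small $\eta$. If $c\in R_w$, then $T^{-1}c\ll w$, so $v\preceq w$ for small $\eta$.

(2) A non-zero element of $B_C^V(w)$ is a non-zero constant on some non-empty open $O\subseteq C\cap R_w$. Now apply (1).

(3) Property \eqref{eq:star} follows from (2), because $Q_{v-\eta}$ meets $C$ for small $\eta$. To prove injectivity, let $(s_u)_{u\in U}$ be a compatible family with $U\subseteq\supp B_v$. Write $v=(v_1,v_2)$. For $u=(u_1,u_2)\in U$, the points $a=(u_1,v_1)$ and $b=(v_2-2\pi,u_2)$ of $\M$ lie below $u$ and outside $\supp B_v$, and $R_u\setminus R_v\subseteq R_a\cup R_b$. Hence $s_u=1_vs_u$. Moreover $1_{u'}s_u=1_us_{u'}$ for $u,u'\in U$, since $s_u$ and $s_{u'}$ have the same restriction to $u\wedge u'$.

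Choose a maximal family of disjoint non-empty open subsets $O_i$ of $C$, each contained in some $R_{u_i}$ with $u_i\in U$. Let $s$ be $s_{u_i}$ on $O_i$ and zero elsewhere. Then $s\in B_C^V(v)$. For each $u\in U$ the union of the $O_i$ is dense in the interior of $C\cap R_u$, so $s|_u=s_u$.
\end{proof}

Next we describe the cyclic subfunctors of an admissible functor $F$. A \emph{fan} with apex $v$ is a set $P$ with $v\in P\subseteq\supp B_v$, which is upward closed in $\supp B_v$ and contains, with each $u$, some $u'\ll u$. Its indicator functor $K_P$ is a quotient of $B_v$. By \eqref{eq:star}, each non-zero $x\in F(v)$ has a fan $P=\{u\preceq v\mid x|_u\ne0\}$, and $x$ generates a copy of $K_P$.

The \emph{subfans} of $P$ are the fans $P_u:=\{w\in P\mid w\preceq u\}$ for $u\in P$. Two fans are \emph{compatible} if they have a common subfan. If $v$ is a window for $C$ and $\xi\neq0$, the fan of $\xi1_v\in B_C^V(v)$ is
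\[
P(C,v):=\{u\preceq v\mid C\cap Q_u\ne\emptyset\}.
\]
Each $u\in P(C,v)$ is again a window, and $(\xi1_v)|_u=\xi1_u$. We call $P(C,v)$ \emph{standard} if $C\cap R_v$ is dense in $C$.

\begin{lem}\label{lem:fans}
\begin{enumerate}[(1)]
\item Every fan has a standard subfan.
\item If $P=P(C,v)$ is standard, then $E(K_P\otimes V)\cong B_C^V$.
\item Fans $P(C,v)$ and $P(C',v')$ are compatible iff $C\cap R_v$ and $C'\cap R_{v'}$ overlap.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P$ have apex $v'$ and choose $v\in P$ with $v\ll v'$. The closure $A$ of $T(P_v)$ is a compact subset of $[v',Tv]\subset\intM$. Let $N$ be the set of minimal elements of $A$ that lie in $Q_v$. We claim that
\[
P_v=\{u\preceq v\mid N\cap Q_u\ne\emptyset\}.
\]
If $u\in P_v$, choose $u'\ll u$ in $P$. A minimal element of $A$ below $Tu'$ then lies in $N\cap Q_u$. Conversely, if the open set $Q_u$ meets $A$, it meets $T(P_v)$, so $u$ lies above a point of $P_v$. This proves the claim.

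If $N$ has no isolated point, its closure $C$ is a perfect spectral set and $P_v=P(C,v)$ is standard. If $c$ is isolated in $N$, let $u=T^{-1}c+\eta$. As in Lemma \ref{lem:windows}(1), we have $u\preceq v$ and $N\cap Q_u=\{c\}$ for small $\eta$. Then $P_u=P(\{c\},u)$.

(2) The elements $\xi1_v$ generate a copy of $K_P\otimes V$ in the injective functor $B_C^V$. By density, a non-zero $s\in B_C^V(w)$ is a non-zero constant on a non-empty open subset of $C$ contained in $R_w\cap R_v\subseteq R_{w\wedge v}$. By Lemma \ref{lem:windows}(1), it has a non-zero restriction in that copy.

(3) Suppose $P(C,w)=P(C',w)$ is a common subfan. The closure of $T(P(C,w))$ meets $Q_w$ in the set of points of $Q_w$ that lie above a point of $C$. The minimal elements of this set are the minimal elements of $C$ in $Q_w$, and their closure in $Q_w$ is $C\cap Q_w$. Hence $C\cap Q_w=C'\cap Q_w$, which is the required common open subset.

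Conversely, let $O$ be a common non-empty open subset, so that $O\subseteq R_{v\wedge v'}$. By Lemma \ref{lem:windows}(1) there is a window $w\preceq v\wedge v'$ for $C$ with $C\cap Q_w\subseteq O$, and then a window $w'\preceq w$ for $C'$ with $C'\cap Q_{w'}\subseteq C\cap Q_w$. It follows that $C\cap Q_{w'}=C'\cap Q_{w'}$, so $P(C,w')=P(C',w')$.
\end{proof}

Let $P$ be a fan with apex $v$. A \emph{$P$-frame} in $F$ is a possibly empty family $(x_i)_{i\in I}$ in $F(v)$ all of whose non-trivial linear combinations have fan $P$. It is a \emph{$P$-basis} if, for each $u\in P$ and each $y\in F(u)$ with fan $P_u$, there is $w\in P_u$ such that $y|_w$ lies in the span of the $x_i|_w$. Frames and bases restrict to frames and bases on subfans.

\begin{lem}\label{lem:frames}
Let $F$ be admissible and let $P$ be a fan. Then $F$ has a $P_u$-basis for some $u\in P$. Any two $P$-bases have the same cardinality.
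\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal $P$-frame $(x_i)$. Call $u\in P$ \emph{extendable} if some $y_u\in F(u)$ can be added to $(x_i|_u)$ to give a larger $P_u$-frame. Suppose that every subfan contains an extendable point. Choose a maximal set $J$ of extendable points whose subfans are pairwise disjoint. The $y_u$ define a morphism to $F$ from the subfunctor $\bigoplus_{u\in J}K_{P_u}$ of $K_P$. It extends to $K_P$ by injectivity. This gives $y\in F(v)$ which vanishes outside $P$ and restricts to all the $y_u$.

For any $w\in P$, the fan $P_w$ meets some $P_u$ with $u\in J$, by maximality of $J$. At a point of the intersection, $y$ and the $x_i$ are linearly independent, and so they are independent at $w$. This contradicts the maximality of the frame.

Hence some $P_u$ contains no extendable point. If $w\in P_u$ and $y\in F(w)$ has fan $P_w$, then a non-trivial combination of $y$ and the $x_i|_w$ vanishes at some point of $P_w$. The coefficient of $y$ in it is non-zero. So $(x_i|_u)$ is a $P_u$-basis.

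Now let $(x_i)_{i\in I}$ be a $P$-basis and $(x'_k)_{k\in I'}$ a $P$-frame. We show that $|I'|\le|I|$. By successive restriction, any finitely many $x'_k$ lie in the span of the $x_i$ at a common point of $P$. This settles the case of finite $I$. If $I$ is infinite, choose for each $k$ a point $w\in P$ and a finite set $I_0\subseteq I$ such that $x'_k|_w$ lies in the span of the $x_i|_w$, $i\in I_0$. Since each point of $P$ has another strictly below it in both coordinates, we can take $w$ with rational coordinates. There are at most $|I|$ pairs $(w,I_0)$, and each belongs to at most $|I_0|$ indices $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Property \eqref{eq:star} passes to direct sums and essential extensions. So the functor associated with a spectral datum is admissible, by Lemma \ref{lem:windows}(3) and Proposition \ref{prp:injective}.

\emph{Existence.} Let $F$ be admissible. Among the standard fans on which $F$ has a non-empty basis, choose a maximal family $P_j=P(C_j,v_j)$ of pairwise incompatible ones. A $P_j$-basis generates a subfunctor $G_j\cong K_{P_j}\otimes V_j$ of $F$.

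The sum of the $G_j$ is direct. Otherwise take a relation $y_1+\dots+y_n=0$ between non-zero elements of distinct $G_j$, with $n$ minimal. By minimality, a restriction that kills one term kills all of them. So all terms have the same fan, contrary to incompatibility.

The sum is also essential. Let $y\ne0$ be an element of $F$. By Lemmas \ref{lem:frames} and \ref{lem:fans}(1), its fan has a standard subfan on which $F$ has a basis, and this basis is non-empty because of $y$. By maximality, this subfan is compatible with some $P_j$. The definition of a $P_j$-basis now gives a non-zero restriction of $y$ in $G_j$.

Thus $F=E(\bigoplus_jG_j)\cong E(\bigoplus_jB_{C_j}^{V_j})$ by Lemma \ref{lem:fans}(2). Each $C_j\cap R_{v_j}$ is open and dense in $C_j$, so the $C_j$ do not overlap, by Lemma \ref{lem:fans}(3).

\emph{Uniqueness.} Let $F$ be the hull of $G=\bigoplus_jB_{C_j}^{V_j}$. We first show:
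\begin{equation}\label{eq:normal}
\begin{gathered}
\text{every non-zero element $y$ of $F$ has a restriction $\xi1_w\ne0$}\\
\text{in a single summand $B_{C_j}^{V_j}$, with $w$ a window for $C_j$.}
\end{gathered}
\end{equation}
Choose a non-zero restriction of $y$ in $G$ with the fewest non-zero components. These components all have the same fan. If there were two of them, with indices $j\ne k$, two applications of Lemma \ref{lem:windows}(2) would give $P(C_j,w)=P(C_k,w)$ for some $w$. Then $C_j$ and $C_k$ would overlap. So there is one component, and Lemma \ref{lem:windows}(2) gives \eqref{eq:normal}.

Let $v$ be a window for $C_j$, and let $\xi$ run through a basis of $V_j$. By \eqref{eq:normal} and Lemma \ref{lem:fans}(3), the elements $\xi1_v$ form a $P(C_j,v)$-basis of $F$.

Suppose $F$ also arises from $(C'_k,V'_k)_k$. If $C_j$ and $C'_k$ overlap, Lemmas \ref{lem:windows}(1) and \ref{lem:fans}(3) give a common window $w$ with $P(C_j,w)=P(C'_k,w)$. So $\dim V_j=\dim V'_k$ by Lemma \ref{lem:frames}. If $O\subseteq C_j$ is open and non-empty, choose a window $v$ with $C_j\cap R_v\subseteq O$, and apply \eqref{eq:normal} for the second datum to an element $\xi1_v\neq0$. By Lemma \ref{lem:fans}(3), $O$ overlaps some $C'_k$. By symmetry, the data are equivalent.

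Conversely, let the data be equivalent, and let $O_{jk}$ be the largest set that is open in both $C_j$ and $C'_k$. For fixed $j$, the $O_{jk}$ are disjoint because the $C'_k$ do not overlap, and their union is dense in $C_j$ by (b). Extension by zero embeds the sum of the blocks $B^{V_j}_{\overline{O_{jk}}}$, over all non-empty $O_{jk}$, in $G$. The image is essential by Lemma \ref{lem:windows}(1). By (a) and symmetry, the same functor embeds essentially in $\bigoplus_kB_{C'_k}^{V'_k}$. Hence the two hulls are isomorphic.
\end{proof}

\subsection{Decomposition into Products}

Under a weak finiteness condition the hull has a simple description, which parallels Schmahl's theorem \cite{Schmahl} for ordinary persistence. The $q$-tameness of \cite[Section 3.1]{BBF} asks for finite rank along all $u\prec v$ and forces finite dimension. Here we ask for it only when $u\ll v$.

\begin{prp}\label{prp:product}
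Let $F$ be admissible, and suppose $F(u\preceq v)$ has finite rank whenever $u\ll v$. Then $F\cong\prod_{c}B_c^{m(c)}$ for a locally finite multiset $m$ in $\intM$, which is the whole spectral datum of $F$.
\end{prp}

\begin{proof}
Let $c\in\intM$. For small $\eta>0$, the points $u=T^{-1}c+\eta$ and $v=c-\eta$ satisfy $u\ll v$, and $R_u\cap R_v$ is a neighbourhood of $c$. A perfect spectral set meeting its interior would make the rank of $F(u\preceq v)$ infinite. So would infinitely many points of the discrete part in it, counted with multiplicity. Thus the datum is a locally finite multiset $m$.

The product is injective, so it remains to see that the direct sum is essential in it. Let $x$ be an element of the product at $v$ with a non-zero component at $c\in R_v$. For small $\eta$, its restriction to $T^{-1}c+\eta$ is non-zero and has components only in $[v,c+\eta]$. This is a compact subset of $\intM$, so there are finitely many of them.
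\end{proof}

For pointwise finite-dimensional $F$ the product is a direct sum, and we recover \cite[Theorem 3.5]{BBF}.

\begin{cor}\label{cor:polyhedra}
If $f$ is a uniform limit of $K$-tame functions, then $h(f)$ is a product of blocks $B_c$. This applies to every continuous function on a compact polyhedron.
\end{cor}

\begin{proof}
We use the flow $\Omega$ recalled in Section \ref{sec:interleavings}. If $u\ll v$, then $\Omega_{2\delta}u\preceq v$ for some $\delta>0$. Choose a $K$-tame $g$ with $\|f-g\|_\infty\le\delta$. By stability \cite[Theorem 4.4]{BBF}, the map $h(f)(u\preceq v)$ factors through $h(g)(\Omega_\delta u)$, which is finite-dimensional \cite[Lemma 2.3]{BBF}. On a compact polyhedron, the piecewise linear functions are $K$-tame and dense.
\end{proof}

\subsection{A Function with Continuous Spectrum}

\begin{exm}\label{exm:cantor}
Let $\Sigma\subset[0,1]$ be the Cantor set, let $X=\R^2\setminus(\Sigma\times\{0\})$, and let $f$ be the first coordinate. For open $U\subseteq\R$, Alexander duality identifies $H_1(f^{-1}U)$ with the compactly supported locally constant functions $\Sigma\cap U\to K$. We call the elements of the dual space $\mathcal D(U)=H^1(f^{-1}U)$ distributions. The restriction maps of $\mathcal D$ are surjective, so all pairs of preimages have trivial cohomology in degrees $\ge2$.

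There is a distribution $\nu\in\mathcal D((-1,2))$ with support $\Sigma$. To obtain it, choose linearly independent functions, one supported in each non-empty clopen subset of $\Sigma$, and send them all to $1$. The fan of $\nu$ is the poset of open subintervals of $(-1,2)$ that meet $\Sigma$. Each of these contains two disjoint ones, so no subfan is directed downwards. On the other hand, each fan $P(\{c\},w)$ is a rectangle. By \eqref{eq:normal}, the spectral datum of $f$ contains a perfect set.

If $K$ is countable, $h(f)$ is neither a sum nor a product of blocks $B_c$. Otherwise $\mathcal D$, as a functor on bounded open intervals, would be a sum or product of direct summands of pointwise dimension at most one. Cutting an interval at a point outside $\Sigma$ splits $\mathcal D$, and hence each summand, into two parts. So each summand that is non-zero on $(-1,2)$ is spanned there by a Dirac distribution. A sum is then impossible because of $\nu$. In a product, the Dirac distribution at $t$ has no component in the factors belonging to other points, so every $t\in\Sigma$ must contribute a factor. This is impossible because $\mathcal D((-1,2))$ has only $2^{\aleph_0}$ elements.
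\end{exm}

\section{Interleavings}
\label{sec:interleavings}

Let $Z=\frac\pi2+\pi\Z$. For $\delta\in\R$, let $\omega_\delta$ be the homeomorphism of $\R$ that fixes $Z$ pointwise and satisfies $\tan\omega_\delta(t)=\tan t+\delta$ elsewhere. In our coordinates, the flow of \cite[Section 4]{BBF} is $\Omega_\delta=\omega_\delta\times\omega_\delta$. It commutes with $T$. A \emph{$\delta$-interleaving} of $F$ and $G$ consists of morphisms $\psi\colon F\circ\Omega_\delta\to G$ and $\varphi\colon G\circ\Omega_\delta\to F$ whose two composites are the restriction maps along $u\preceq\Omega_{2\delta}u$. The infimum of such $\delta$ is $d_I(F,G)$.

The flow defines an extended metric on $\M$ by
\[
d(v,w):=\inf\{\delta\ge0\mid\Omega_{-\delta}v\preceq w\preceq\Omega_\delta v\}.
\]
Two points are at finite distance iff their corresponding coordinates are equal or lie in the same component of $\R\setminus Z$. On each such class of points, $d$ is the maximum metric in the tangents of the coordinates outside $Z$. We write $|v|:=d(v,\partial\M)$, so that $|v|>\delta$ iff $\Omega_{2\delta}v\ll Tv$.

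A \emph{multiset} is a family of points of $\intM$, indexed by any set. A \emph{$\delta$-matching} of two multisets is a partial bijection such that matched points have distance at most $\delta$ and unmatched points $v$ have $|v|\le\delta$. The infimum of such $\delta$ is the \emph{bottleneck distance} $d_B$.

For $w\in R_u$ we define the cardinal number
\[
\mu_F[u,w]:=\op{rank}\Big(F(u)\longrightarrow\varinjlim_{a\gg T^{-1}w}F(a)\Big).
\]
For $F=B_c$ it is $1$ if $c\in[u,w]$ and $0$ otherwise.

\begin{dfn}[Persistence Diagram]
The \emph{persistence diagram} of $F$ is the cardinal-valued function on $\intM$ given by
\[
\op{Dgm}(F)(v):=\min_{0<r<|v|}\mu_F[\Omega_{-r}v,\Omega_rv].
\]
We set $\op{Dgm}(f):=\op{Dgm}(h(f))$. For a multiset $S$, let $N_S(v,r)$ be the number of its members within distance $r$ of $v$. We say that $S$ \emph{represents} the function $v\mapsto\min_{r>0}N_S(v,r)$. The bottleneck distance of two diagrams is that of any multisets representing them.
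\end{dfn}

By Lemma \ref{lem:multisets}(1), this does not depend on the chosen multisets. In the situation of Proposition \ref{prp:product}, the rank $\mu_F[u,w]$ counts the points of $m$ in $[u,w]$, so $\op{Dgm}(F)=m$. In particular, $\op{Dgm}(f)$ is the usual extended persistence diagram when $f$ is $K$-tame.

Our proof covers a second class of functors as well. We call a cohomological functor $F$ \emph{bounded} if there is $\eta>0$ such that $F(u\preceq v)$ is bijective whenever, for $i=1,2$, the coordinates $u_i,v_i$ are equal or lie in a common interval $(z-\eta,z]$ or $(z,z+\eta)$ with $z\in Z$. There is no condition on dimensions.

\begin{thm}[Isometry]\label{thm:isometry}
Let each of $F$ and $G$ be admissible or bounded. Then their diagrams are represented by multisets, and
\[
d_I(F,G)=d_B\big(\op{Dgm}(F),\op{Dgm}(G)\big).
\]
\end{thm}

Together with Proposition \ref{prp:admissible} and \cite[Theorem 4.4]{BBF}, this gives the following.

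\begin{cor}
For all continuous functions $f\colon X\to\R$ and $g\colon Y\to\R$ we have $d_I(h(f),h(g))=d_B(\op{Dgm}(f),\op{Dgm}(g))$. If $X=Y$, this number is at most $\|f-g\|_\infty$.
\end{cor}

We prove the theorem by rounding to a grid. For $\eps>0$ let $L_\eps=Z\cup\{t\mid\tan t\in\eps\Z\}$. This is a countable closed set whose accumulation points form $Z$. Let $\Lambda=\Lambda_\eps:=L_\eps^2\cap\intM$. Each $d$-ball contains finitely many points of $\Lambda$.

For a family of vector spaces $V=(V_c)_{c\in\Lambda}$, we define a subfunctor $H(V)$ of $\prod_cB_c\otimes V_c$ by
\[
H(V)(u):=\Big\{x\in\prod_{c\in\Lambda\cap R_u}V_c\ \Big|\ \supp x\text{ contains no infinite descending chain}\Big\}.
\]
Here $\supp x=\{c\mid x_c\ne0\}$. By \eqref{eq:rect}, restriction to $a\preceq u$ deletes the components outside $Q_a$. Let $S(V)$ be the multiset with $\dim V_c$ copies of each $c$.

\begin{lem}\label{lem:hahn}
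\begin{enumerate}[(1)]
\item Let $x\in H(V)(u)$, and let $w\in R_u$ with $d(u,w)<\infty$. For all $a\gg T^{-1}w$ sufficiently near $T^{-1}w$ in the plane, the support of $x|_a$ is the finite set $\supp x\cap[u,w]$. In particular, $\mu_{H(V)}[u,w]=\sum_{c\in[u,w]}\dim V_c$.
\item $H(V)$ is the injective hull of $\bigoplus_cB_c\otimes V_c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are points $c^n\in\supp x\setminus[u,w]$ with $c^n\ll w+1/n$. If $w_i\notin Z$, then $c^n_i$ eventually lies in the finite set $L_\eps\cap[u_i,w_i]$. If $w_i\in Z$, then $u_i=w_i$, so $c^n_i\geq w_i$ and $c^n_i\to w_i$. Along a subsequence, each coordinate is therefore constant in $[u_i,w_i]$ or strictly decreasing. They are not both constant, since $c^n\notin[u,w]$. This gives an infinite descending chain in $\supp x$.

(2) A compatible family $(x_u)_{u\in U}$ in $H(V)$, with $U\subseteq\supp B_v$, extends to an element $x$ of the product at $v$, as the product is injective. Delete the components of $x$ outside $\bigcup_{u\in U}R_u$. A descending chain in $\supp x$ now starts in some $R_u$ and stays there. So it lies in $\supp x_u$ and is finite. Hence $H(V)$ is injective.

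Let $0\ne x\in H(V)(u)$, let $A$ be the closure of $\supp x$ in the plane, and let $N$ be the non-empty set of minimal elements of $A$ in $Q_u$. Since $A$ is countable, $N$ has an isolated point $c$. For $a=T^{-1}c+\eta$ with $\eta$ small, we have $a\preceq u$ and $N\cap Q_a=\{c\}$. Hence all points of $A\cap Q_a$ lie above $c$. A sequence of distinct points converging to $c$ from above has a descending subsequence. So $c$ is isolated in $A$, and $x|_a$ has support $\{c\}$ for small $\eta$. Thus the direct sum is essential.
\end{proof}

For $u\in\M$, let $\lceil u\rceil$ be obtained by rounding both coordinates up to $L_\eps$. This map preserves $\M$, $\partial\M$, joins, and meets. We set $F_\eps(u):=F(\lceil u\rceil)$.

\begin{lem}\label{lem:round}
If $F$ is admissible or bounded, then $F_\eps$ is $\eps$-interleaved with $F$, and $F_\eps\cong H(V)$ for a family $V$ on $\Lambda_\eps$.
\end{lem}

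\begin{proof}
The interleaving comes from $u\preceq\lceil u\rceil\preceq\Omega_\eps u$. The functor $F_\eps$ is cohomological. If $F$ is admissible, then so is $F_\eps$, because rounding up preserves limits of increasing sequences. If $F$ is bounded, then only finitely many subspaces of $F_\eps(v)$ are kernels of restriction maps, so $F_\eps$ is complete. Moreover, if $u_k$ increases to $u$, then $F_\eps(u_k\preceq u)$ is eventually bijective. So $F_\eps$ is admissible in this case too.

Let $(C,W)$ belong to a spectral datum of $F_\eps$. The injective functor $B_C^W$ is a direct summand of $F_\eps$, so all maps $B_C^W(u\preceq\lceil u\rceil)$ are bijective. Suppose $c\in C\setminus\Lambda$, and let $u=c-\eta$ with $\eta$ small. Then $R_u\setminus R_{\lceil u\rceil}$ is a neighbourhood of $c$, which contradicts surjectivity. So $C\subseteq\Lambda$ is countable, and hence a point. Now apply Theorem \ref{thm:decomp} and Lemma \ref{lem:hahn}(2).
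\end{proof}

\begin{prp}\label{prp:grid}
Let $V,W$ be families on $\Lambda_\eps$, and let $\delta$ be a positive integer multiple of $\eps$. Then $H(V)$ and $H(W)$ are $\delta$-interleaved iff $S(V)$ and $S(W)$ have a $\delta$-matching.
\end{prp}

\begin{proof}
We write $c^\pm:=\Omega_{\pm\delta}c$, so that $B_c\circ\Omega_\delta=B_{c^-}$.

Suppose a $\delta$-matching is given, and regard it as a matching of basis vectors. A matched pair at $c$ and $b$ gives morphisms $B_{c^-}\to B_b$ and $B_{b^-}\to B_c$, which are the identity wherever domain and codomain are both non-zero. If $c$ is unmatched, the restriction morphism $B_c\circ\Omega_{2\delta}\to B_c$ is zero. So we obtain a $\delta$-interleaving of the direct sums. Each point of $\Lambda$ is within $\delta$ of only finitely many others, so the same formulas interleave the products.

It remains to check the condition on supports. Suppose the image of $x$ has an infinite descending chain $(b^n)$ in its support. Choose $c^n\in\supp x$ with $d(b^n,c^n)\le\delta$. Each coordinate of $b^n$ is eventually constant or tends to some $z\in Z$ strictly from above, and the second case occurs at least once. Accordingly, that coordinate of $c^n$ takes finitely many values or tends to $z$ strictly from above. So $(c^n)$ contains an infinite descending chain. Hence the interleaving restricts to $H(V)$ and $H(W)$.

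Conversely, let $\psi\colon H(V)\circ\Omega_\delta\to H(W)$ and $\varphi\colon H(W)\circ\Omega_\delta\to H(V)$ be an interleaving. Let $A\subset\Lambda$ be a finite set of points $c$ with $|c|>\delta$, and let $A^\delta$ be the set of points of $\Lambda$ within $\delta$ of $A$. By Lemma \ref{lem:hall} and symmetry, it suffices to find a linear injection
\begin{equation}\label{eq:hall}
\bigoplus_{c\in A}V_c\longrightarrow\bigoplus_{b\in A^\delta}W_b .
\end{equation}
Splitting $A$ into classes, we may assume that its points are at finite distance from each other. Define
\begin{align*}
\psi_{bc}&\colon V_c\subseteq H(V)(c)\xrightarrow{\ \psi\ }H(W)(c^-)\to W_b,\\
\varphi_{ab}&\colon W_b\subseteq H(W)(b)\xrightarrow{\ \varphi\ }H(V)(b^-)\to V_a,
\end{align*}
where the last arrows take a component, or are zero if that component is absent. Then $\varphi_{ab}\psi_{bc}=0$ unless $b\in[c^-,a^+]$.

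Put $t_i(c)=\tan c_i$ if $c_i\notin Z$ and $t_i(c)=0$ otherwise, and let $\alpha=t_1+t_2$. We claim that for $a,c\in A$ with $\alpha(a)\le\alpha(c)$,
\begin{equation}\label{eq:triangular}
\sum_{b\in A^\delta}\varphi_{ab}\psi_{bc}=
\begin{cases}\op{id}&a=c,\\0&a\ne c.\end{cases}
\end{equation}
The claim says that the product of the matrices $(\varphi_{ab})$ and $(\psi_{bc})$ is block unitriangular when $A$ is ordered by $\alpha$. So it implies that $(\psi_{bc})$ is the injection \eqref{eq:hall}. We prove it in three steps.

First, every $b\in\Lambda\cap[c^-,a^+]$ lies in $A^\delta$. Indeed, $t_k(c)-\delta\le t_k(b)\le t_k(a)+\delta$ for $k=1,2$. If $b$ is farther than $\delta$ from both $c$ and $a$, then $t_i(b)>t_i(c)+\delta$ and $t_j(b)<t_j(a)-\delta$ for some $i,j$. If $i\ne j$, both differences $t_k(a)-t_k(c)$ are positive. If $i=j$, one of them exceeds $2\delta$ and the other is at least $-2\delta$. Either way $\alpha(a)>\alpha(c)$, which is a contradiction.

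Second, $a^+\ll Tc^-$. To see this, write $c=(p,q)$, $a=(p',q')$, and $\omega=\omega_{2\delta}$. We need $\omega p'<q$ and $\omega q'<p+2\pi$. Since $\alpha(a)\le\alpha(c)$, we have $p'\le p$ or $q'\le q$. We use $|a|,|c|>\delta$. In the first case, $\omega p'\le\omega p<q$ and $\omega q'<p'+2\pi\le p+2\pi$. In the second case, $\omega p'<q'\le q$ and $\omega q'\le\omega q<p+2\pi$.

Third, we evaluate the sum. If $c^-\npreceq a^+$, then $a\ne c$ and both sides of \eqref{eq:triangular} vanish. Otherwise $a^+\in R_{c^-}$ by the second step. Let $\xi\in V_c$, and choose $e\gg T^{-1}a$ sufficiently near $T^{-1}a$. By Lemma \ref{lem:hahn}(1),
\[
\psi(\xi)|_{e^+}=\sum_{b\in\Lambda\cap[c^-,a^+]}(\psi_{bc}\xi)|_{e^+}.
\]
As the sum is finite, we may apply $\varphi$ term by term and get $\xi|_e=\sum_b\varphi(\psi_{bc}\xi)|_e$. Taking the component at $a\in R_e$ and using the first step, we obtain \eqref{eq:triangular}.
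\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isometry}]
Let $\eps_k=2^{-k}$. By Lemma \ref{lem:round} we can write $F_{\eps_k}\cong H(V^k)$, and we set $S_k:=S(V^k)$. The grids are nested, and $F_{\eps_k}$ and $F_{\eps_{k+1}}$ are $3\eps_{k+1}$-interleaved. By Proposition \ref{prp:grid} and Lemma \ref{lem:multisets}(2), there is a multiset $S$ with a $3\eps_k$-matching to $S_k$ for every $k$.

We show that $S$ represents $\op{Dgm}(F)$. If two functors $F'$ and $F''$ are $\delta$-interleaved, then
\[
\mu_{F'}[u,w]\le\mu_{F''}[\Omega_{-\delta}u,\Omega_\delta w]
\]
whenever both sides are defined, because the first of the two maps factors through the second. Write $\mu(v,r):=\mu_F[\Omega_{-r}v,\Omega_rv]$. With Lemma \ref{lem:hahn}(1) we get, for $r>0$ and $r+4\eps_k<|v|$,
\begin{align*}
\mu(v,r)&\le N_{S_k}(v,r+\eps_k)\le N_S(v,r+4\eps_k),\\
N_S(v,r)&\le N_{S_k}(v,r+3\eps_k)\le\mu(v,r+4\eps_k).
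\end{align*}
Hence $\mu(v,r)$ and $N_S(v,r)$ have the same minimum over $r$.

Define $S'_k$ and $S'$ in the same way for $G$. By Proposition \ref{prp:grid}, each of $d_I(F_{\eps_k},G_{\eps_k})$ and $d_B(S_k,S'_k)$ is at most the other plus $\eps_k$. So each of $d_I(F,G)$ and $d_B(S,S')$ is at most the other plus $9\eps_k$, for all $k$.
\end{proof}

\begin{remark}
The theorem does not hold for all cohomological functors. For $c_n=(0,\arctan n)$, $n\ge1$, the functors $\bigoplus_nB_{c_n}$ and $\prod_nB_{c_n}$ have the same diagram. The first has countable dimension everywhere. The second has, for every $\delta$, a restriction map along some $u\preceq\Omega_{2\delta}u$ of uncountable rank. So they are not interleaved at all. Only the product is admissible.
\end{remark}

\subsection{Connections to Ordinary Persistence}
\label{sec:ordinary}

By a \emph{persistent cohomology module} we mean a functor $N\colon\R^\circ\to\VectK$ that is the pointwise dual of a functor $M\colon\R\to\VectK$ with $M(t)=\varinjlim_{s<t}M(s)$ for all $t$. Examples are the cohomology of the open sublevel sets of any continuous function, and of the open Vietoris--Rips complexes of any metric space.

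For any functor $N\colon\R^\circ\to\VectK$, define $\tilde N(t)=N(\tan t)$ for $|t|<\frac\pi2$, $\tilde N(\frac\pi2)=\varprojlim N$, and $\tilde N(t)=0$ otherwise. For $(p,q)\in\M$ we set
\[
F_N(p,q):=\frac{\ker\big(\tilde N(q)\to\tilde N(p)\big)}{\op{Im}\big(\tilde N(p+2\pi)\to\tilde N(q)\big)} .
\]
This is a functor in $\mathcal A$. For the interval module of $(a,b]$ it is $B_{(\arctan a,\arctan b)}$, so $\op{Dgm}(N):=\op{Dgm}(F_N)$ extends the usual persistence diagram.

\begin{cor}
Let $N$ and $N'$ be persistent cohomology modules. Then $F_N$ and $F_{N'}$ are admissible, and $N\cong N'$ iff their spectral data are equivalent. Moreover,
\[
d_I(N,N')=d_B\big(\op{Dgm}(N),\op{Dgm}(N')\big).
\]
This equation also holds for arbitrary functors $\R^\circ\to\VectK$ whose internal maps are bijective near $-\infty$ and near $+\infty$.
\end{cor}

\begin{proof}
We first show that $F_N$ is always cohomological. Let $p\le p'\le q\le q'\le p+2\pi$, and let $[x]\in F_N(p,q')$ and $[y]\in F_N(p',q)$ agree in $F_N(p,q)$. Then $x|_q-y=z|_q$ for some $z\in\tilde N(p+2\pi)$. The element $x-z|_{q'}$ defines a class in $F_N(p',q')$ which restricts to $[x]$ and $[y]$.

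If $N$ is dual to $M$ as above, then $\tilde N$ is dual to a functor $\tilde M$ that commutes with colimits of increasing convergent sequences. The same then holds for the homology of $\tilde M(p)\to\tilde M(q)\to\tilde M(p+2\pi)$, whose dual is $F_N(p,q)$. So $F_N$ is admissible, as in Proposition \ref{prp:admissible}. If instead the internal maps of $N$ are bijective near $\pm\infty$, then $F_N$ is bounded.

The construction $N\mapsto F_N$ is functorial and takes the shift by $\delta$ to $\Omega_\delta$. Conversely, $N(t)=F_N(-\frac\pi2,\arctan t)$ is the restriction of $F_N$ to an orbit of $\Omega$. So $N$ and $N'$ are isomorphic, or $\delta$-interleaved, iff $F_N$ and $F_{N'}$ are. The assertions follow from Theorems \ref{thm:decomp} and \ref{thm:isometry}.
\end{proof}

\appendix

\section{Injective Functors on the Strip $\M$}
\label{sec:injective}

\begin{proof}[Proof of Proposition \ref{prp:injective}]
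Let $F$ be cohomological and complete. Let $v=(p,q)\in\intM$, and let $(x_u)_{u\in U}$ be a compatible family with $U\subseteq\supp B_v$. By completeness, it suffices to find an element of $F(v)$ that restricts to finitely many given $x_u$. We may assume that their points $u_i=(p_i,q_i)$, $1\le i\le n$, form an antichain with $p_i$ increasing and $q_i$ decreasing. Write $x_i:=x_{u_i}$.

We add the boundary points $u_0=(q-2\pi,q)$ and $u_{n+1}=(p,p)$, with $x_0=x_{n+1}=0$. All of these points lie in the rectangle $[T^{-1}v,v]\subset\M$. By compatibility, $x_i$ and $x_{i+1}$ agree at $u_i\wedge u_{i+1}=(p_i,q_{i+1})$ for $0\le i\le n$.

We construct $y_i\in F(p_i,q)$ restricting to $x_0,\dots,x_i$, starting with $y_0=0$. The elements $y_i$ and $x_{i+1}$ agree at the meet $(p_i,q_{i+1})$ of their points. Since $F$ is cohomological, both are restrictions of an element $y_{i+1}$ at the join $(p_{i+1},q)$. Then $y_{n+1}\in F(v)$ is as required, and $F$ is injective.

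For the converse, let $I_w$ be the indicator functor of $R_w$, where $w=(w_1,w_2)\in\intM$. We have $\op{Hom}(F,I_w)=F(w)^*$, so an injective functor is a direct summand of a product of functors $I_w$. Being cohomological and being complete pass to products and direct summands. The functor $I_w$ is complete because it is pointwise finite-dimensional.

To see that $I_w$ is cohomological, take corners $(p,q'),(p',q)\in\M$ with $p<p'$ and $q<q'$. As $R_w$ is a product of intervals, exactness can fail only if $R_w$ contains one of these two corners and none of the other three corners of their rectangle. If this corner is $(p,q')$, then $p'\ge w_2>q$. If it is $(p',q)$, then $q'\ge w_1+2\pi>p+2\pi$. In either case the opposite corner is not in $\M$, which is a contradiction.

Sequential continuity implies \eqref{eq:star}, by using the sequence $v-1/k$. Conversely, let $F$ be injective with \eqref{eq:star}, and let $u_k$ increase to $u$. Any $w\ll u$ lies below some $u_k$, so $F(u)\to\varprojlim_kF(u_k)$ is one-to-one.

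Let $(x_k)$ be an element of the limit, and suppose $x_k|_a\ne0$. By \eqref{eq:star} there is $a'\ll a$ with $x_l|_{a'}\ne0$ for all $l\ge k$. Then $u_l\ll Ta'$ for all $l\geq k$, so $u\preceq Ta'\ll Ta$, that is, $u\in R_a$. If $u\in\partial\M$, this shows that all $x_k$ are zero. Otherwise it shows that the elements $x_k|_a$, for $a\in\supp B_u$ below some $u_k$, form a compatible family. This family extends to some $x\in F(u)$. Then $x|_{u_k}=x_k$ for all $k$, both sides being zero if $u_k\notin\supp B_u$.
\end{proof}

\section{Matchings of Infinite Multisets}
\label{sec:matchings}

In this appendix, topological terms refer to the metric $d$, which is complete and has compact closed balls. For a multiset $S$ we write $\#_SA$ for the number of its members in $A$.

\begin{lem}\label{lem:hall}
Let $S$ and $S'$ be multisets in $\Lambda_\eps$. Suppose that $\#_SA\le\#_{S'}A^\delta$ and $\#_{S'}A\le\#_SA^\delta$ for every finite set $A\subset\Lambda_\eps$ of points $c$ with $|c|>\delta$. Then there is a $\delta$-matching of $S$ and $S'$.
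\end{lem}

\begin{proof}
Call two grid points \emph{neighbours} if they are within $\delta$ of each other. Each point has finitely many neighbours. We first match all members of $S$ at points $c$ with $|c|>\delta$.

If $\#_{S'}\{b\}$ is infinite, split the copies of $b$ into parts of that same cardinality, one for each neighbour of $b$. If $c$ has such a neighbour, choose one with $\#_{S'}\{b\}$ maximal. Then $\#_S\{c\}\le\#_{S'}\{c\}^\delta=\#_{S'}\{b\}$, so the copies of $c$ can be matched into the part reserved for $c$. Each remaining member has finitely many possible partners, none of which has been used, and Hall's condition holds for finite sets of such members. By M.~Hall's theorem \cite{Hall}, they can all be matched.

By symmetry, a second matching between neighbours covers all members $c$ of $S'$ with $|c|>\delta$. The union of the two matchings consists of alternating paths and cycles. As in the proof of the Cantor--Bernstein theorem, on each of these one of the two matchings covers all required members of both multisets.
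\end{proof}

\begin{lem}\label{lem:multisets}
\begin{enumerate}[(1)]
\item If $S$ and $S'$ represent the same function, then $d_B(S,S')=0$.
\item Suppose $S_k$ and $S_{k+1}$ have a $\delta_k$-matching for each $k$, and $r_k:=\sum_{j\ge k}\delta_j$ is finite. Then there is a multiset with an $r_k$-matching to $S_k$ for each $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m$ be the function represented. We claim that $\#_SA\le\#_{S'}O$ whenever $A\subset\intM$ is compact and $O\supseteq A$ is open. Cover $A$ by finitely many balls with distinct centres $v\in A$, each containing exactly $m(v)$ members of $S$. If one of these $m(v)$ is infinite, then $\#_SA\le\max m(v)\le\#_{S'}O$. If all are finite, then each of the two multisets contains exactly $m(v)$ copies of each centre $v$, and $S$ has no other members in $A$. This proves the claim.

Now round both multisets up to $\Lambda_\eps$, discarding points that land on $\partial\M$. This changes each of them by an $\eps$-matching. For a finite set of grid points $c$ with $|c|>3\eps$, apply the claim to its closed $\eps$-neighbourhood and its open $2\eps$-neighbourhood. This shows that the rounded multisets satisfy the hypothesis of Lemma \ref{lem:hall} with $\delta=3\eps$. Hence $d_B(S,S')\le5\eps$ for all $\eps>0$.

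(2) The matchings link the members of the $S_k$ into maximal chains. Each infinite chain converges. Let $S$ be the family of those limits that lie in $\intM$, and match each member of $S_k$ with the limit of its chain, if that belongs to $S$. Matched points are within $r_k$ of each other. An unmatched member of $S_k$ lies on a chain that ends or converges to $\partial\M$. An unmatched member of $S$ is the limit of a chain that starts after step $k$. In each case the triangle inequality shows that the point is within $r_k$ of $\partial\M$.
\end{proof}

\end{document}
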